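\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newenvironment{proof}{\par\noindent{\sc Proof}:\ }{\hfill$\Box$\par\medskip}
\newcommand{\cA}{\mathcal{A}} \newcommand{\bA}{\mathbf{A}}
\newcommand{\cB}{\mathcal{B}} \newcommand{\bB}{\mathbf{B}}
\newcommand{\cC}{\mathcal{C}} \newcommand{\bC}{\mathbf{C}}
\newcommand{\cD}{\mathcal{D}} \newcommand{\bD}{\mathbf{D}}
\newcommand{\cL}{\mathcal{L}} \newcommand{\bL}{\mathbf{L}}
\newcommand{\cP}{\mathcal{P}} \newcommand{\bP}{\mathbf{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\COFIN}{\mathrm{COFIN}}

\begin{document}
\title{Accessibility of tensor stable injective ideals\\ of Hilbertian operators}
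\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $\cA$ be a maximal Banach ideal such that $\cA^{*inj}$ and its
adjoint are metrically $\gamma$-tensorstable. Oertel proved that $\cA^{*inj}$
is totally accessible if $\cD_2\subseteq\cA\subseteq\cL_1$. For arbitrary
$\gamma$ we replace these inclusions by a growth condition which is necessary
and sufficient (theorem 4.1). If $\gamma$ is equivalent to one of the
Chevet--Saphar norms $g_2$, $d_2$, we show that the inclusion
$\cA\subseteq\cL_1$ can simply be deleted (theorem 4.2). For these norms this
answers a question of Oertel. The proof also yields a classification: for
$\gamma=g_2$ and complex scalars, the ideals so obtained are exactly the
interpolation ideals $[\cL_2,\cP_2]_\theta$, $0\le\theta\le1$ (theorem 5.1).
The earlier theorem covers only $\theta=0$. We also prove that a maximal Banach
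ideal satisfies the principle of local reflexivity if and only if it is
right-accessible (theorem 3.1), which settles two further problems of Oertel.

\medskip\noindent{\it Key words and phrases:} accessibility, conjugate ideals,
Gaussian matrices, Hilbert space factorization, interpolation, local
reflexivity, tensor stability

\medskip\noindent{\it 2020 Mathematics Subject Classification:} primary 46M05,
47L20; secondary 46B07, 46B28, 46B70.
\end{abstract}

\section{Introduction}

An ideal norm is totally accessible if its value at a finite rank operator can
be computed from factorizations through finite dimensional spaces. By Pisier's
counterexample (\cite{df}, 31.6), a maximal Banach ideal need not have this
property, even on one side. Oertel \cite{oe2} found a sufficient condition in
terms of tensor stability. Let $\cA$ be a maximal Banach ideal and $\gamma$ a
finitely generated tensor norm. His main result (\cite{oe2}, theorem 4.2) says
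that $\cA^{*inj}$ is totally accessible provided that
\begin{itemize}
\item[(i)] $\cD_2\subseteq\cA\subseteq\cL_1$, and
\item[(ii)] $\cA^{*inj}$ and its adjoint are metrically $\gamma$-tensorstable.
\end{itemize}
Condition (i) is restrictive, since it forces $\cA^{*inj}$ to be the ideal
$\cL_2$ of Hilbertian operators with an equivalent norm. The fifth problem in
section 6 of \cite{oe2} asks whether (ii) suffices for every injective maximal
ideal \emph{contained} in $\cL_2$, that is, whether $\cA\subseteq\cL_1$ can be
omitted.

Our main result, theorem 4.2, gives a positive answer for all $\gamma$
equivalent to $g_2$ or $d_2$. There are two steps. For any $\gamma$, condition
(ii) implies that the loss caused by finite dimensional factorization either
vanishes or grows like a power of the rank (theorem 4.1). This already contains
Oertel's theorem. The harder step is to show that for $g_2$ the loss is at most
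logarithmic. Here we tensor an operator with the identity of a large Hilbert
space, once from the left and once from the right, and compress by Gaussian
matrices. The same estimates determine all the ideals in question; over
$\mathbb C$ they form a continuum joining $\cL_2$ to $\cP_2$ (theorem 5.1).
The stability constant $1$ in (ii) cannot be replaced by any larger number
(proposition 5.1). For general $\gamma$, Oertel's question remains open.

The first two problems of \cite{oe2} concern conjugate ideals and local
reflexivity. Conditional results were obtained in \cite{oe3}, and the problems
were posed again in \cite{oe4}. We solve them in section 3.

Improving constants by tensor powers is a classical device (\cite{cdr},
\cite{df}, \S34), and theorem 4.1 develops the use made of it in \cite{oe2}.
The closest recent work that we know is that of Aubrun and M\"uller-Hermes
\cite{am}, who use Gaussian tensors to obtain the $2$-summing and
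$2$-dominated norms as limits over tensor powers. They do not consider
accessibility or the classification of stable ideals.

Our notation follows \cite{df} and \cite{oe2}. Scalars are real or complex.
Script letters denote ideals and bold letters their norms. An inclusion of
ideals is an inclusion of classes; it automatically implies a norm estimate
with some constant (\cite{p}, 6.1.6). An operator between finite dimensional
spaces is called \emph{elementary}. We put $H_n=\ell_2^n$, identify $H_n$ with
its dual bilinearly, and write $\id_n$ for its identity and $\|\cdot\|_2$ for
the Hilbert--Schmidt norm. The constants in $\lesssim$ and $\approx$ depend at
most on the ideals and the tensor norm under discussion.

\section{On adjoint ideals and finite dimensional factorization}

We collect some standard facts (\cite{df}, \S\S17--21, and \cite{djt}). An
ideal norm on elementary operators extends to a unique maximal Banach ideal by
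\[
\bA(T)=\sup\{\bA(Q_LTJ_M): M\in\FIN(E),\ L\in\COFIN(F)\},\qquad T\in\cL(E,F),
\]
where $J_M$ is the inclusion and $Q_L$ the quotient map. One has
$\bA(T'')=\bA(T)$. The \emph{adjoint} $\cA^*$ is the maximal ideal whose norm
on elementary operators is dual to $\bA$ under the trace.

Let $N$ be finite dimensional. For $T\in\cL(E,N)$ and $V\in\cL(N,E)$ put
\begin{align*}
\bA^\circ(T)&=\inf\{\bA(S):T=SQ_L,\ L\in\COFIN(E)\},\\
\bA_\circ(V)&=\inf\{\bA(S):V=J_MS,\ M\in\FIN(E)\}.
\end{align*}
Both infima are monotone limits. The ideal is \emph{left-accessible} if always
$\bA^\circ=\bA$, and \emph{right-accessible} if always $\bA_\circ=\bA$. For
maximal $\cA$ the representation theorem (\cite{df}, 17.5) gives, isometrically
and by trace duality,
\begin{equation}\label{dual}
(\cL(E,N),\bA^\circ)'=\cA^*(N,E''),\qquad (\cL(N,E),\bA_\circ)'=\cA^*(E,N).
\end{equation}
A maximal ideal is right-accessible if and only if its adjoint is
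left-accessible. Injective ideals are right-accessible, and for them total
accessibility is the same as left-accessibility.

We write $\cL_p$, $\cP_p$ and $\cD_2$ for the $p$-factorable, the $p$-summing
and the $2$-dominated operators. The ideals $\cL_2$, $\cP_2$, $\cP_2^d$ and
$\cD_2$ are maximal and accessible on both sides, and $\cL_2$ is injective and
surjective. Isometrically, $\cP_2^*=\cP_2$ and
$\cL_2^*=\cD_2=\cP_2^d\circ\cP_2$. Moreover $\bP_2(\id_N)=\sqrt{\dim N}$, and
by Grothendieck's theorem $\bP_2(w)\le\bP_1(w)\le K_G\|w\|$ for every operator
$w$ from an $L_1$-space to a Hilbert space.

The ideal $\cA$ is \emph{metrically $\gamma$-tensorstable} if
$\bA(S\tilde\otimes_\gamma T)\le\bA(S)\bA(T)$ for all $S,T\in\cA$. The finitely
generated tensor norm $g_2$ is given on finite dimensional spaces by
$M\otimes_{g_2}N=\cP_2(M',N)$, and $d_2$ is its transpose. Thus
$H_m\otimes_{g_2}H_n=H_{mn}$ and $(M\otimes_{g_2}N)'=N'\otimes_{g_2}M'$. The
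definition of $\bP_2$ gives
\begin{equation}\label{g2}
g_2(z;M,H_n)=\sup\{\|(u\otimes\id_n)z\|_2: u\in\cL(M,\ell_2),\ \|u\|\le1\}.
\end{equation}

We measure the failure of left-accessibility by
\[
\lambda_\cA(n)=\sup\{\bA^\circ(T):T\in\cL(E,N),\ \dim N\le n,\ \bA(T)\le1\},
\]
where $E$ and $N$ vary. This function is nondecreasing, and an Auerbach basis
of $N$ shows that $1\le\lambda_\cA(n)\le n$.

\begin{lemma}
If $\cA$ is a maximal Banach ideal, then $\lambda_\cA(n)$ is the supremum of
$|\tr(TV)|$ over all $T:E\to N$ and $V:N\to E$ with $\dim N\le n$,
$\bA(T)\le1$ and $\bA^*(V)\le1$.
\end{lemma}
\begin{proof}
By (\ref{dual}), each such trace is at most $\bA^\circ(T)$ in modulus.
Conversely, $\bA^\circ(T)=\tr(T''V)$ for some $V:N\to E''$ with
$\bA^*(V)\le1$, and the pair $(T'',V)$ is admissible.
\end{proof}

Injectivity will mostly be used in the following form.

\begin{lemma}
Let $\cB$ be an injective Banach ideal, $T:M\to N$ elementary, and
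$(T_\omega)$ an integrable random operator from $M$ into a finite dimensional
space $F$. If $\|Tx\|\le\E\|T_\omega x\|$ for all $x$, then
$\bB(T)\le\E\,\bB(T_\omega)$.
\end{lemma}
\begin{proof}
Define $U:M\to L_1(\Omega;F)$ by $Ux=(T_\omega x)_\omega$. The triangle
inequality gives $\bB(U)\le\E\,\bB(T_\omega)$ for simple random operators, and
the general case follows by approximation. Since $T$ factors through the range
of $U$ by a contraction, injectivity gives $\bB(T)\le\bB(U)$.
\end{proof}

Gaussian vectors and matrices will have independent real standard normal
entries. For $w:H_r\to E$ and a Gaussian vector $g$, the equivalence of
Gaussian moments and Pietsch's domination theorem give
\begin{equation}\label{G1}
\E\|wg\|\approx(\E\|wg\|^2)^{1/2}\le\bP_2(w),
\end{equation}
with equality on the right if $E$ is a Hilbert space. For a Gaussian matrix
$G:H_d\to H_m$ and $b\in\cL(H_m)$, Chevet's inequality and the Gaussian
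Poincar\'e inequality give
\begin{equation}\label{G2}
\E\|bG\|\lesssim\|b\|_2+\sqrt d\,\|b\|,\qquad
\operatorname{Var}\|bG\|\le\|b\|^2.
\end{equation}
See \cite{lt} for background. The complex case of the first estimate follows
by taking real and imaginary parts.

\section{Left-accessible conjugate ideals}

The \emph{conjugate} $\cA^\Delta$ is defined by
$\bA^\Delta(T)=\sup|\tr(TW)|$, where $W$ runs through the finite rank
operators with $\bA(W)\le1$. One has $\bA^*\le\bA^\Delta$, with equality on
elementary operators. For maximal $\cA$, Oertel showed that $\cA^\Delta$ is
left-accessible exactly when the \emph{principle of $\cA$-local reflexivity}
holds, that is, when $\cA(N,E)''=\cA(N,E'')$ isometrically for all $E$ and all
finite dimensional $N$ (\cite{oe1}; see also \cite{oe4}, section 1). He proved
that right-accessibility of $\cA$ is sufficient, and asked whether it is
necessary (\cite{oe3}, \cite{oe4}). We answer this with the $\ell_1$-sum
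construction of Johnson \cite{j}.

\begin{theorem}
For a maximal Banach ideal $\cA$ the following are equivalent:
\begin{itemize}
\item[(a)] $\cA$ is right-accessible;
\item[(b)] $\cA^\Delta$ is left-accessible;
\item[(c)] the principle of $\cA$-local reflexivity holds.
\end{itemize}
\end{theorem}
\begin{proof}
Only (b)$\Rightarrow$(a) is new. Let $T:E\to N$ and $V:N\to E$, with $N$ finite
dimensional. Let $Y$ be the $\ell_1$-sum of all $M\in\FIN(E)$, with injections
$i_M$, and let $q:Y\to E$ be the summation map. Take an ultrafilter on
$\FIN(E)$ which refines the order filter, and let $\sigma x\in Y''$ be the
weak$^*$ limit of $i_Mx$. Then $\sigma:E\to Y''$ is a linear contraction, and
$q''\sigma$ is the canonical embedding of $E$.

Let $R$ be a projection of $Y$ onto finitely many summands. For $W:N\to Y$,
trace duality between $N$ and $R(Y)$ gives $|\tr(TqRW)|\le\bA^*(T)\bA(W)$.
These projections converge pointwise to the identity, so
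$\bA^\Delta(Tq)\le\bA^*(T)$. By (b),
\[
(\bA^*)^\circ(Tq)=(\bA^\Delta)^\circ(Tq)=\bA^\Delta(Tq)\le\bA^*(T).
\]
Now (\ref{dual}), applied to $\cA^*$, yields
\[
|\tr(TV)|=|\tr((Tq)''\sigma V)|\le\bA^*(T)\bA(V).
\]
By lemma 2.1, $\cA^*$ is left-accessible, and this is (a).
\end{proof}

In particular, local reflexivity fails for Pisier's ideal. Proposition 5.1
will show that it fails for arbitrarily small renormings of $\cD_2$.

\section{Total accessibility of tensor stable ideals}

We begin with the part which holds for every tensor norm $\gamma$.

\begin{theorem}
Let $\cB$ be a maximal Banach ideal such that $\cB$ and $\cB^*$ are metrically
$\gamma$-tensorstable. Then $\cB$ is left-accessible if and only if
\[
\liminf_{n\to\infty}\frac{\log\lambda_\cB(n)}{\log n}=0 .
\]
If $\cB$ is injective, this condition is equivalent to total accessibility.
\end{theorem}
\begin{proof}
Let $(T_1,V_1)$ and $(T_2,V_2)$ be admissible in lemma 2.1 for $m$ and $n$.
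By stability, $(T_1\tilde\otimes_\gamma T_2,V_1\tilde\otimes_\gamma V_2)$ is
admissible for $mn$, and its trace is $\tr(T_1V_1)\tr(T_2V_2)$. Hence
$\lambda_\cB(mn)\ge\lambda_\cB(m)\lambda_\cB(n)$. If $\lambda_\cB(m)>1$ for
some $m$, then $m\ge2$ and
$\lambda_\cB(n)\ge\lambda_\cB(m)^{\lfloor\log n/\log m\rfloor}$, so the lower
limit is positive. Otherwise $\lambda_\cB\equiv1$.
\end{proof}

\noindent{\bf Remark:} Suppose $\cD_2\subseteq\cA\subseteq\cL_1$, so that
$\cP_1^d\subseteq\cA^*\subseteq\cL_2$. By Grothendieck's theorem, $\cP_1^d$
contains every isometric embedding $J$ of a Hilbert space into a space
$\ell_\infty(I)$. Hence $\cB=\cA^{*inj}$ equals $\cL_2$ as a class, and
$\lambda_\cB$ is bounded. Thus theorem 4.1 contains theorem 4.2 of \cite{oe2}.
The companion theorem 4.1 of \cite{oe2} assumes (i) together with metric
$\varepsilon$-stability of $\cA$ and $\cA^*$. These assumptions are
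incompatible: they would put $J\tilde\otimes_\varepsilon J$ in $\cL_2$,
although $\ell_2\tilde\otimes_\varepsilon\ell_2$ contains $c_0$.

\medskip
We now verify the growth condition without assuming $\cA\subseteq\cL_1$. Up to
and including proposition 4.1, an unadorned tensor product carries the norm
$g_2$.

\begin{lemma}
Let $a:H_r\to M$ be elementary and $k\in\mathbb N$, with $\|a\|\le1$ and
$\bP_2(a')\le\sqrt k$. For all sufficiently large $n$, a Gaussian matrix
$G:H_{kn}\to H_r\otimes H_n$ satisfies
\[
\big(\E\|(a\otimes\id_n)G:H_{kn}\to M\otimes H_n\|^2\big)^{1/2}
\lesssim\sqrt{kn},
\]
with an absolute constant.
\end{lemma}
\begin{proof}
Let $\mathcal S=\{b\in\cL(H_r):\|b\|\le1,\ \|b\|_2\le\sqrt k\}$, and let
$\mathcal N\subseteq\mathcal S$ be a finite $r^{-1/2}$-net for the operator
norm. If $u:M\to\ell_2$ is a contraction, then
$\|ua\|_2=\bP_2(a'u')\le\sqrt k$, so the modulus $|ua|$ lies in $\mathcal S$.
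By (\ref{g2}),
\[
\|(a\otimes\id_n)G\|\le\max_{b\in\mathcal N}\|(b\otimes\id_n)G\|+r^{-1/2}\|G\|.
\]
By (\ref{G2}), each variable in the maximum has mean $\lesssim\sqrt{kn}$ and
variance at most $1$. So the maximum has $L_2$-norm
$\lesssim\sqrt{kn}+|\mathcal N|^{1/2}$. The last term has $L_2$-norm
$\lesssim r^{-1/2}(\sqrt{rn}+\sqrt{kn})\lesssim\sqrt{kn}$. It suffices to take
$n\ge|\mathcal N|$.
\end{proof}

In lemmas 4.2--4.4, $\cB$ is an injective maximal Banach ideal such that
\begin{equation}\label{star}
\cB\subseteq\cL_2,\qquad
\bB(S\otimes T)\approx\bB(S)\bB(T)\quad\text{for all elementary }S,T.
\end{equation}
Put $f(n)=\bB(\id_n)$. Then $f$ is nondecreasing, $f(1)=1$ and
$f(kn)\approx f(k)f(n)$. A Hilbert space on the left of the tensor product
gives an upper estimate for $\bB$.

\begin{lemma}
If $T\in\cL(E,N)$, $N$ is finite dimensional and $k\in\mathbb N$, then
\[
\bB^\circ(T)\lesssim f(k)\max\{\bL_2(T),\,k^{-1/2}\bP_2(T)\}.
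\]
\end{lemma}
\begin{proof}
Since $\cL_2$ and $\cP_2$ are left-accessible, we may assume that $E=M$ is
finite dimensional. Normalize the maximum to be $1$. Write $T=v_1u_1=v_2u_2$
through finite dimensional Hilbert spaces $K_1,K_2$, with $\|v_i\|\le1$,
$\|u_1\|\le1$ and $\bP_2(u_2)\le\sqrt k$. Identify with $H_r$ the quotient of
$K_1\oplus_2K_2$ by the kernel of $(h_1,h_2)\mapsto v_1h_1+v_2h_2$. The vectors
$(u_1x,0)$ and $(0,u_2x)$ have the same class $ux$. Therefore
\[
T=vu,\qquad\|v\|\le\sqrt2,\qquad\|u\|\le1,\qquad\bP_2(u)\le\sqrt k .
\]
Apply lemma 4.1 to $a=u'$, and put $C_G=(u'\otimes\id_n)G$. The dual operator
$C_G'$ maps $H_n\otimes M$ into $H_{kn}$. Up to the order of the coordinates,
$C_G'z=G'(\id_n\otimes u)z$. By (\ref{G1}),
\[
\E\|C_G'z\|\approx\sqrt{kn}\,\|(\id_n\otimes u)z\|.
\]
Now (\ref{star}), lemma 2.2 and lemma 4.1 give
\[
f(n)\bB(u)\lesssim\bB(\id_n\otimes u)
\lesssim\frac{\E\,\bB(C_G')}{\sqrt{kn}}
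\le f(kn)\frac{\E\|C_G\|}{\sqrt{kn}}\lesssim f(k)f(n).
\]
Division by $f(n)$ finishes the proof.
\end{proof}

The inclusion $\cB\subseteq\cL_2$ enters in the lower estimate. We apply it to
an auxiliary operator defined on an $\ell_1$-space.

\begin{lemma}
Let $S:X\to Y$ and $b:H_r\to X$ be elementary, and let $G:H_d\to H_r$ be a
Gaussian matrix. Then
\[
f(d)\,\bP_2(Sb)\lesssim(\E\|bG\|^2)^{1/2}\,\bB(S).
\]
\end{lemma}
\begin{proof}
Put $\tau=(\E\|bG\|^2)^{1/2}$. Give $X_0=\cL(H_d,X)$ and $Y_0=\cL(H_d,Y)$ the
operator norm, and define $S_*:X_0\to Y_0$ by $S_*w=Sw$. Choose a contraction
$q:\ell_1^s\to X_0$ such that the image of the unit ball contains
$\frac12B_{X_0}$. Put $w_j=qe_j$, $S_0=S_*q$ and
\[
W=\id_d\otimes S_0:\ H_d\otimes_{g_2}\ell_1^s\longrightarrow
H_d\otimes_\varepsilon Y_0 .
\]
The lemma follows from the three estimates
\begin{equation}\label{three}
\sqrt d\,\bP_2(Sb)\lesssim\tau\bB(S_0),\quad
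f(d)\bB(S_0)\lesssim\bB(W),\quad
\bB(W)\lesssim\sqrt d\,\bB(S).
\end{equation}

For the first, surjectivity of $\cL_2$ gives
$\bL_2(S_*)\le2\bL_2(S_0)\lesssim\bB(S_0)$. Factor $S_*=vu$ through a Hilbert
space, with $\|v\|\le1$ and $\|u\|=\bL_2(S_*)$. Let $K$ be $\cL(H_d,H_r)$ with
the Hilbert--Schmidt norm, and let $b_*:K\to X_0$ be composition with $b$. If a
family $(h_j)$ in $H_r$ has weak $\ell_2$-norm at most $1$, then so does the
family of rank one operators $(e_i\otimes h_j)_{i\le d,\,j}$ in $K$. Moreover
$\|S_*b_*(e_i\otimes h_j)\|=\|Sbh_j\|$. Hence
\[
\sqrt d\,\bP_2(Sb)\le\bP_2(S_*b_*)\le\bP_2(ub_*)
=(\E\|u(bG)\|^2)^{1/2}\le\tau\bL_2(S_*).
\]

For the second, choose $J:H_d\to\ell_\infty^m$ with
$\frac12\|h\|\le\|Jh\|\le\|h\|$. By injectivity, $\bB(J)\ge f(d)/2$. The map
\[
J\otimes\id:\ H_d\otimes_\varepsilon Y_0=\cL(H_d,Y_0)\longrightarrow
\ell_\infty^m\otimes_{g_2}Y_0=\cP_2(\ell_1^m,Y_0)
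\]
is composition with $J'$, so its norm is at most $\bP_2(J')\le K_G$. By
(\ref{star}), $f(d)\bB(S_0)\lesssim\bB(J\otimes S_0)\le K_G\bB(W)$.

For the third, let $\Gamma$ be a Gaussian $d\times d$ matrix. Define
$\Phi_\Gamma:H_d\otimes_{g_2}\ell_1^s\to X$ by
\[
\Phi_\Gamma z=\sum_jw_j\Gamma h_j\qquad\text{for }z=\sum_jh_j\otimes e_j .
\]
By (\ref{G1}),
$\sum_j\|h_j\|\approx\E\sum_j|\langle h_j,g\rangle|\le g_2(z)$. So
$\|\Phi_\Gamma\|\lesssim\|\Gamma\|$. For $y'\in B_{Y'}$ consider the
$d\times d$ matrix $c(y')$ with entries
$c_{\mu\nu}=\sum_j\langle Sw_je_\mu,y'\rangle\langle h_j,e_\nu\rangle$. Then
\[
\|Wz\|=\sup_{y'}\|c(y')\|,\qquad
\langle S\Phi_\Gamma z,y'\rangle=\sum_{\mu,\nu}\Gamma_{\mu\nu}c_{\mu\nu}.
\]
Since $\|c(y')\|\le\|c(y')\|_2\approx\E|\langle S\Phi_\Gamma z,y'\rangle|$, we
obtain $\|Wz\|\lesssim\E\|S\Phi_\Gamma z\|$. Lemma 2.2 and (\ref{G2}) give
$\bB(W)\lesssim\bB(S)\,\E\|\Gamma\|\lesssim\sqrt d\,\bB(S)$. This proves
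(\ref{three}).
\end{proof}

We now put a Hilbert space on the right of the tensor product, so that lemma
4.1 controls the Gaussian factor.

\begin{lemma}
If $T\in\cL(E,N)$, $N$ is finite dimensional and $k\in\mathbb N$, then there is
$R\in\cL(E,N)$ with
\[
k^{-1/2}\bP_2(R)+\bL_2(T-R)\lesssim\bB(T)/f(k).
\]
\end{lemma}
\begin{proof}
We first show that, for every Banach space $F$ and all $U:F\to N$ and
$a:H_r\to F$ with $\|a\|\le1$ and $\bP_2(a')\le\sqrt k$,
\begin{equation}\label{low}
f(k)\,\bP_2(Ua)\lesssim\sqrt k\,\bB(U).
\end{equation}
As $\cP_2^d$ is right-accessible, we may assume, after halving $a$, that $F$ is
finite dimensional. Take $n$ as in lemma 4.1, and apply lemma 4.3 with
$S=U\otimes\id_n$, $b=a\otimes\id_n$ and $d=kn$. Testing on families
$(h_j\otimes e_i)$ as above shows that $\bP_2(Sb)\ge\sqrt n\,\bP_2(Ua)$. Thus
\[
f(kn)\sqrt n\,\bP_2(Ua)\lesssim\sqrt{kn}\,\bB(U\otimes\id_n)
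\lesssim\sqrt{kn}\,f(n)\bB(U),
\]
and (\ref{low}) follows.

By (\ref{dual}) and the accessibility of $\cP_2$ and $\cL_2$, the infimum of
$\bP_2(R)+\sqrt k\,\bL_2(T-R)$ over $R$ equals
\[
\sup\{|\tr(T''V)|:V\in\cL(N,E''),\ \bP_2(V)<1,\ \bD_2(V)<\sqrt k\}.
\]
Such a $V$ has factorizations $V=a_1w_1=a_2w_2$ through Hilbert spaces
$K_1,K_2$, with $\bP_2(w_i)\le1$, $\|a_1\|\le1$ and $\bP_2(a_2')\le\sqrt k$.
Regard $w=(w_1,w_2)$ as an operator onto its range
$K\subseteq K_1\oplus_2K_2$. On $K$ the maps $(h_1,h_2)\mapsto a_1h_1$ and
$(h_1,h_2)\mapsto a_2h_2$ coincide; call this map $a$. Then $V=aw$,
$\bP_2(w)\le\sqrt2$, $\|a\|\le1$ and $\bP_2(a')\le\sqrt k$. By (\ref{low}) with
$U=T''$,
\[
|\tr(T''V)|\le\bP_2(T''a)\bP_2(w)\lesssim\sqrt k\,\bB(T)/f(k).
\]
Division by $\sqrt k$ gives the assertion.
\end{proof}

Lemmas 4.2 and 4.4 are a $J$-estimate and a $K$-estimate for the couple
$(\cL_2,\cP_2)$. We combine them by the usual telescoping argument of real
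interpolation (\cite{bl}, 3.3).

\begin{prop}
Let $\cB$ and $\cB_1$ be injective maximal Banach ideals which satisfy
(\ref{star}), and assume $\bB_1(\id_k)=\bB(\id_k)$ for all $k$. Then
\[
\bB_1^\circ(T)\lesssim\log(2n)\,\bB(T)\qquad
\text{for }T\in\cL(E,N),\ \dim N=n .
\]
In particular, $\lambda_\cB(n)\lesssim\log(2n)$.
\end{prop}
\begin{proof}
Let $\bB(T)=1$ and $m=\lceil\log_2n\rceil$. For $0\le j\le m$ take $R_j$ from
lemma 4.4 with $k=2^j$, and write
\[
T=R_0+\sum_{j=1}^m(R_j-R_{j-1})+(T-R_m).
\]
Each summand $\Delta$ satisfies
\[
\max\{\bL_2(\Delta),\,k^{-1/2}\bP_2(\Delta)\}\lesssim1/f(k)
\]
for a suitable $k$. For $R_0$ take $k=1$ and use $\bL_2\le\bP_2$. For
$R_j-R_{j-1}=(T-R_{j-1})-(T-R_j)$ take $k=2^j$ and use
$f(2^j)\approx f(2^{j-1})$. For $T-R_m$ take $k=2^m$ and use
$\bP_2(\Delta)\le\sqrt n\,\|\Delta\|$. By lemma 4.2 for $\cB_1$, each of the
$m+2$ summands has $\bB_1^\circ(\Delta)\lesssim1$.
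\end{proof}

We can now prove the main result.

\begin{theorem}
Let $\cA$ be a maximal Banach ideal, and let $\gamma$ be a finitely generated
tensor norm equivalent to $g_2$ or to $d_2$. If
\begin{itemize}
\item[(i)] $\cD_2\subseteq\cA$, and
\item[(ii)] $\cA^{*inj}$ and its adjoint are metrically $\gamma$-tensorstable,
\end{itemize}
then $\cA^{*inj}$ is totally accessible. Equivalently, an injective maximal
Banach ideal $\cB\subseteq\cL_2$ is totally accessible whenever $\cB$ and
$\cB^*$ are metrically $\gamma$-tensorstable.
\end{theorem}
\begin{proof}
The ideal $\cB=\cA^{*inj}$ is injective and maximal, and (i) gives
$\cB\subseteq\cL_2$. Every such ideal arises in this way, from $\cA=\cB^*$.
Stability is unaffected by transposing $\gamma$, so we may assume that $\gamma$
is equivalent to $g_2$.

For elementary $S,T$ choose $U,V$ in the unit ball of $\cB^*$ with
$\tr(SU)=\bB(S)$ and $\tr(TV)=\bB(T)$. By (ii),
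\begin{equation}\label{mult}
\bB(S)\bB(T)=\tr\big((S\otimes_\gamma T)(U\otimes_\gamma V)\big)
\le\bB(S\otimes_\gamma T)\le\bB(S)\bB(T).
\end{equation}
Passing from $\gamma$ to $g_2$ changes $\bB(S\otimes_\gamma T)$ by a bounded
factor, so (\ref{star}) holds. Proposition 4.1 gives
$\lambda_\cB(n)\lesssim\log(2n)$, and theorem 4.1 applies.
\end{proof}

\section{On interpolation and renorming of Hilbertian operators}

For $\gamma=g_2$ we can list the ideals to which theorem 4.2 applies. In the
complex case and for $0<\theta<1$, let $\cC_\theta$ be the maximal Banach ideal
given on finite dimensional spaces by complex interpolation:
\[
\cC_\theta(M,N)=[\cL_2(M,N),\cP_2(M,N)]_\theta .
\]
Over either field, put $\cC_0=\cL_2$ and $\cC_1=\cP_2$.

\begin{theorem}
Let $\cB\subseteq\cL_2$ be an injective maximal Banach ideal such that $\cB$
and $\cB^*$ are metrically $g_2$-tensorstable. Then $\bB(\id_n)=n^{\theta/2}$
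for some $\theta\in[0,1]$, and $\theta$ determines $\cB$ isometrically. Over
$\mathbb C$ every $\theta\in[0,1]$ occurs, and the corresponding ideal is
$\cC_\theta$.
\end{theorem}
\begin{proof}
By (\ref{mult}), $f(n)=\bB(\id_n)$ satisfies $f(mn)=f(m)f(n)$. As $f$ is
nondecreasing, $f(n)=n^{\theta/2}$ for some $\theta\ge0$. Lemma 4.2 with $k=1$
gives $f(n)\lesssim\sqrt n$, so $\theta\le1$. Let $\cB_1$ be a second such
ideal with the same $\theta$, and let $T$ be an elementary operator into an
$n$-dimensional space. Proposition 4.1, applied to an $m$-fold tensor power of
$T$, gives
\[
\bB_1(T)^m\lesssim\log(2n^m)\,\bB(T)^m .
\]
Taking $m$-th roots we get $\bB_1(T)\le\bB(T)$. By symmetry and maximality the
two ideals coincide isometrically.

It remains to check that $\cC_\theta$ has the required properties. Since
$\bL_2\le\bP_2$, it is contained in $\cL_2$. On finite dimensional spaces its
adjoint is $[\cD_2,\cP_2]_\theta$. Hence $\bC_\theta(\id_n)\le n^{\theta/2}$
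and $\bC_\theta^*(\id_n)\le n^{1-\theta/2}$. The product of these two norms is
at least $\tr(\id_n)=n$, so equality holds in both estimates.

\smallskip\emph{Stability on elementary operators.} For $\cL_2$ this follows
from $H_m\otimes_{g_2}H_n=H_{mn}$. If $u_1:M_1\to H_m$ and $u_2:M_2\to H_n$,
then the product of two Pietsch measures shows that
\[
\bP_2(u_1\otimes u_2:M_1\otimes_\varepsilon M_2\to H_{mn})
\le\bP_2(u_1)\bP_2(u_2)
\]
(see \cite{am}, proposition 3.1). With Pietsch factorization, this gives the
assertion for $\cP_2$. Applied to both factors of $\cP_2^d\circ\cP_2$, it gives
the assertion for $\cD_2$. Bilinear interpolation (\cite{bl}, 4.4.1) gives it
for $\cC_\theta$ and $\cC_\theta^*$.

The next two steps are needed only for $0<\theta<1$.

\smallskip\emph{Injectivity.} We use analytic factorization, as Kouba \cite{k}
and Pisier \cite{pi2} do for interpolation of factorization norms. The
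Wiener--Masani theorem \cite{wm}, transferred to the strip
$0<\operatorname{Re}z<1$, reads as follows. If $W$ is a measurable positive
matrix function on the boundary, with $W$ and $W^{-1}$ bounded, then $W=u^*u$
almost everywhere for a bounded analytic $u$ with bounded analytic inverse.

Let $S,T$ be elementary operators on a space $M$ of dimension $d$, with
$\|Tx\|\le\|Sx\|$ for all $x$ and $\bC_\theta(S)<1$. Choose a bounded analytic
$F$, continuous up to the boundary, with $F(\theta)=S$,
$\bL_2(F(it))\le\rho$ and $\bP_2(F(1+it))\le\rho$, where $\rho<1$. For each
boundary point $\xi$ there is $u_\xi:M\to H_d$ with
$\|F(\xi)x\|\le\|u_\xi x\|$, such that $\|u_\xi\|\le\rho$ on the left line and
$\bP_2(u_\xi)\le\rho$ on the right line. Fix a basis of $M$ and a small
$\delta>0$. The form $u_\xi^*u_\xi+\delta I$ dominates $\|F(\zeta)x\|^2$ for all
$\zeta$ near $\xi$. We can therefore assemble from countably many of these
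forms a measurable $W$ which dominates $\|F(\zeta)x\|^2$ on the whole boundary.

Let $u$ be the analytic factor of $W$. For $\delta$ small enough we have
$\|u(it)\|\le1$ and $\bP_2(u(1+it))\le1$ almost everywhere, so
$\bC_\theta(u(\theta))\le1$. The function $Fu^{-1}$ is contractive on the
boundary, hence at $\theta$. Thus $\|Tx\|\le\|u(\theta)x\|$. By means of an
orthogonal projection, $T=vu(\theta)$ with $\|v\|\le1$, and
$\bC_\theta(T)\le1$.

So $\bC_\theta$ is monotone under pointwise domination. A finite dimensional
subspace is mapped almost isometrically by a suitable $Q_L$. Hence, for an
arbitrary operator $T$, the norm $\bC_\theta(T)$ is the supremum of
$\bC_\theta(T:M\to T(M))$ over finite dimensional $M$. This proves injectivity.

\smallskip\emph{Left-accessibility.} Fix $E$ and a finite dimensional $N$.
Write $\|\cdot\|_\theta$ for the norms of
\[
[\cL_2(E,N),\cP_2(E,N)]_\theta\qquad\text{and}\qquad
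[\cD_2(N,E),\cP_2(N,E)]_\theta .
\]
In each couple the two norms are equivalent, and by (\ref{dual}) the first
couple is dual to the second. By Calder\'on's duality theorem (\cite{bl},
4.5.1) the dual of the second space is the upper interpolation space of the
first couple. By Bergh's theorem \cite{b} the lower space embeds isometrically
in the upper one. Hence
$\|T\|_\theta=\sup\{|\tr(TV)|:\|V\|_\theta<1\}$.

By Calder\'on's density lemma (\cite{bl}, 4.2.3), $\|T\|_\theta$ can be computed
with analytic functions whose values lie in a finite dimensional subspace
$Z\subseteq\cL(E,N)$. For small $L\in\COFIN(E)$ all members of $Z$ factor
through $E/L$. The $\cL_2$- and $\cP_2$-norms of the induced operators decrease
to the original norms, uniformly on the unit sphere of $Z$ by Dini's theorem.
Therefore $\bC_\theta^\circ(T)\le\|T\|_\theta$. The same argument with
$M\in\FIN(E)$ gives $(\bC_\theta^*)_\circ(V)\le\|V\|_\theta$. Together with
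(\ref{dual}) we obtain
$\bC_\theta^\circ(T)\le\|T\|_\theta\le\bC_\theta(T)$.

\smallskip\emph{Stability on all spaces.} We now know that both $\cC_\theta$
and $\cC_\theta^*$ are right-accessible. Let $S_1,S_2$ belong to one of these
ideals, with domains $E_1,E_2$. By maximality and density it suffices to
estimate $S_1\otimes S_2$ on a finite dimensional subspace $Z$ of
$E_1\otimes E_2$. As $g_2$ is finitely generated, $Z$ lies almost isometrically
in some $M_1\otimes_{g_2}M_2$ with $M_i\in\FIN(E_i)$. Each $S_i|_{M_i}$ factors
through a finite dimensional subspace of its target with almost the same ideal
norm. So the elementary case applies.
\end{proof}

The ideals $\cC_\theta$ are pairwise different even as classes, because their
norms grow differently on $\id_n$. By the remark after theorem 4.1, only
$\cC_0$ is of the form $\cA^{*inj}$ with $\cD_2\subseteq\cA\subseteq\cL_1$.

Finally we show that metric stability cannot be relaxed, even under both of
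these inclusions. The construction is a variation of Pisier's counterexample.

\begin{prop}
For every $0<\eta<1$ there is an injective maximal Banach ideal $\cB$ which is
not left-accessible and satisfies $(1-\eta)\bL_2\le\bB\le\bL_2$. Both $\cB$ and
$\cB^*$ are $g_2$-tensorstable with constant at most $(1-\eta)^{-2}$.
\end{prop}
\begin{proof}
We use two theorems of Pisier (\cite{pi1}, chapters 10 and 4). There is a
Banach space $P$, not isomorphic to a Hilbert space, such that $P$ and $P'$
have cotype $2$. And if $X'$ and $Y$ have cotype $2$, there is $\kappa$ with
$\bL_2(u)\le\kappa\|u\|$ for all finite rank $u:X\to Y$. We take $X=P$ and
$Y=\ell_2(P)$. For an elementary operator $T$ with domain $M$ put
\[
\bC(T)=\inf\{\|u\|:u\in\cL(M,Y),\ \|Tx\|\le\|ux\|\text{ for all }x\}.
\]
If $u_i$ dominates $T_i$ and has norm $c_i>0$, then
$\sqrt{c_1+c_2}\,(u_1/\sqrt{c_1},u_2/\sqrt{c_2})$ maps into $Y\oplus_2Y=Y$,
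dominates $T_1+T_2$ and has norm at most $c_1+c_2$. So $\bC$ is an ideal norm.
Its maximal extension is injective, as in the preceding proof, and
$\bC\le\bL_2$ because $Y$ contains $\ell_2$ isometrically. Put
$\bB=(1-\eta)\bL_2+\eta\bC$. The stability constants follow by comparison with
$\cL_2$ and $\cD_2$.

Since $\id_P\notin\cL_2$ and $\cL_2$ is maximal, some quotient map $T$ from $P$
onto a finite dimensional space has $\bL_2(T)>\kappa$. Clearly $\bC(T)\le1$. If
$T=SQ_L$ with $L\in\COFIN(P)$ and $u$ dominates $S$, then
$\bL_2(T)\le\bL_2(uQ_L)\le\kappa\|u\|$. Consequently
\[
\bB^\circ(T)\ge(1-\eta)\bL_2(T)+\eta\,\bL_2(T)/\kappa>\bB(T),
\]
and $\cB$ is not left-accessible.
\end{proof}

Here $\cA=\cB^*$ equals $\cD_2$ as a class, so that
$\cD_2\subseteq\cA\subseteq\cL_1$. Nevertheless $\cA^{*inj}=\cB$ is not totally
accessible, and by theorem 3.1 the principle of $\cA$-local reflexivity fails.

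\section{Questions and open problems}
\begin{itemize}
\item Does theorem 4.2 hold for every finitely generated tensor norm, in
particular for $\varepsilon$? Our proof uses the different behaviour of $g_2$
on $H_n\otimes M$ and on $M\otimes H_n$.
\item Can the lower limit in theorem 4.1 be positive for an ideal which is
metrically tensorstable together with its adjoint?
\item Which $\theta\in(0,1)$ occur in theorem 5.1 over the real field?
\end{itemize}

\end{document}
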